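\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LDoF}{\mathsf{DoF}_{\mathrm{L\text{-}sum}}}
\newcommand{\KA}{\mathrm{KA}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Linear Sum Degrees of Freedom of the MIMO X-Channel\\
with Delayed CSIT: A Short Proof and a Correction}
\author{Claude}
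\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kao and Avestimehr stated a formula for the linear sum degrees of freedom (DoF) of the multiple-input multiple-output X-channel (MIMO XC) with delayed channel state information at the transmitters (delayed CSIT), for all antenna configurations. The formula is not always true: with five antennas per transmitter and three per receiver it gives $90/23$, while the correct value is $39/10$. We present two results: 1) a short, self-contained proof of the formula for every configuration in which it holds, and 2) a proof that it is strictly too large in all the others, which form two explicit families. The converse is one dimension count, carried out modulo three different subspaces. Achievability uses a three-phase strategy whose decodability is checked on channels with entries $0$ and $1$. The same arguments give the exact linear sum DoF whenever the two transmitters, or the two receivers, have equally many antennas.
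\end{abstract}

\section{Introduction}

In a fast fading network, a transmitter learns the state of a channel only after that state has changed. Maddah-Ali and Tse~\cite{MAT} showed that such delayed CSIT still increases the degrees of freedom (DoF) of a broadcast channel. What one receiver has overheard can be retransmitted to the other without causing new interference.

In the X-channel, two separate transmitters each have a message for each of two receivers. An overheard signal now mixes symbols of both transmitters, so in general neither can retransmit it. Gains from delayed CSIT were nevertheless found in~\cite{MJS,GMK,GAK}. For single antennas, Lashgari, Avestimehr and Suh~\cite{LAS} proved that the $6/5$ DoF of~\cite{GMK} are optimal among linear strategies. Their tool was a \emph{rank-ratio inequality}, which compares the dimensions that one message occupies at the two receivers.

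Kao and Avestimehr~\cite{KA} extended this inequality to multiple antennas and stated, as their Theorem~1, a formula for the linear sum DoF of every antenna configuration.\footnote{All references to~\cite{KA} are to the arXiv version.} Buzuverov, Al-Shatri and Klein~\cite{BAK} later found that the strategy of~\cite{KA} is not always decodable, and they proposed a modified one. As we recall it, the thesis~\cite{Buz} also contains a matching linear upper bound for some configurations. We have not been able to consult the full texts of~\cite{BAK,Buz}. We therefore claim no priority for the first of the two failures described below, or for the corrected value in that range.

The theorem of~\cite{KA} cannot be proved as stated, because it is false. We prove all of it that is true: its converse for every configuration, and its achievability for every configuration outside two explicit families. Inside these families the formula is strictly too large. In the first, the two transmitters together have more antennas than they can use at the same time. In the second, too much of the overheard information belongs to one transmitter. We correct the formula for the first effect. For the second we prove a strict loss but do not determine its size.

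Our converse keeps the rank-ratio approach and the spaces of single-transmitter equations of~\cite{LAS,KA}. It rests on one observation, forms of which appear in both papers: in each slot, a receiver either gains as many dimensions as it has antennas, or learns everything that was sent. In~\cite{KA} the rank-ratio inequality is reached through a genie-aided broadcast channel, a normalized rank-difference lemma, three appendices and a step quoted from~\cite{LAS}. We replace all of these by one count, used three times, and obtain a sharper inequality.

Our strategy has the three phases of~\cite{GMK,GAK,KA}. As in~\cite{KA}, one transmitter repeats overheard combinations while the other sends new symbols. The argument in~\cite{KA} counts equations without proving that they are independent. We prove independence by the standard device of exhibiting one channel on which a determinant does not vanish, as is done in algebraic network coding~\cite{KM}.

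Section~\ref{sec:main} gives the model, the results and the core lemma. Section~\ref{sec:conv} proves the converse and Section~\ref{sec:scheme} the achievability. Section~\ref{sec:loss} proves the loss in the second family, and Section~\ref{sec:end} concludes. We write $i'=3-i$, $j'=3-j$ and $[x]_+=\max\{x,0\}$. Script capitals denote vector spaces.

\section{Problem Statement and Main Result}
\label{sec:main}

Transmitter~$j$ has $M_j$ antennas and Receiver~$i$ has $N_i$ antennas. We label the nodes so that $M_1\ge M_2$ and $N_1\ge N_2$, and we put $M=M_1+M_2$. Transmitter~$j$ holds a vector $\vec u_{ij}$ of $m_{ij}$ symbols for Receiver~$i$. In slot $t=1,\dots,T$, the inputs and the noiseless outputs are
\[
\vec x_j[t]=V_{1j}[t]\vec u_{1j}+V_{2j}[t]\vec u_{2j},\qquad
\vec y_i[t]=G_{i1}[t]\vec x_1[t]+G_{i2}[t]\vec x_2[t].
\]
The precoders $V_{ij}[t]$ are functions of the channels before slot~$t$. The channels are i.i.d.\ over time and continuously distributed. We take this to mean that the coefficients of a slot have a joint density, or are independent and without atoms. A nonzero polynomial in the coefficients is then almost surely (a.s.) nonzero.\footnote{A power constraint is met by scaling both inputs of a slot by a common factor, which changes none of the spaces below.}

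We regard every signal as a linear form in the symbols. Let $\cU_{ij}$ be the space of forms in $\vec u_{ij}$. Put $\cU_i=\cU_{i1}\oplus\cU_{i2}$ and $m_i=m_{i1}+m_{i2}$, and let $\cR_i$ be the span of the outputs of Receiver~$i$. A strategy is \emph{decodable} if a.s.\ $\cU_i\subseteq\cR_i$ for $i=1,2$. This is the decodability condition of~\cite{LAS,KA}, written for row spaces.

\begin{definition}
A tuple $(d_{ij})$ is linearly achievable if there are decodable strategies with $m_{ij}/T\to d_{ij}$ as $T\to\infty$. Put $d_i=d_{i1}+d_{i2}$. The linear sum DoF, $\LDoF$, is the maximum of $d_1+d_2$ over the closure of the set of such tuples.
\end{definition}

Suppose that $M>N_1$. When $i$ is fixed, we call Receiver~$i$ the \emph{intended} receiver and Receiver~$i'$ the \emph{other} receiver, and we write
\[
N=N_i,\qquad K=N_{i'},\qquad a_j=[M_j-K]_+,\qquad b=\min\{a_2,[N-a_1]_+\}.
\]
Define
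\begin{equation}\label{eq:gamma}
\theta_i=N+K-\frac{K(N-a_1)}{2K+b},\qquad
\gamma_i=\min\{M,\ N+K,\ \theta_i\},\qquad
\Gamma_i=\frac{\gamma_i}{K},\qquad
\sigma_i=\frac{N}{\gamma_i-N}.
\end{equation}
We have $\theta_i\ge K+N/2$. Also $\theta_i>N$, because $2K+a_1+b\ge\min\{M,N+2K\}>N$. Hence $\Gamma_i>1$ and $\sigma_i>0$. Let
\begin{equation}\label{eq:D}
D=\frac{\Gamma_1\Gamma_2(N_1+N_2)-\Gamma_1N_2-\Gamma_2N_1}{\Gamma_1\Gamma_2-1}.
\end{equation}
The value stated in~\cite[Theorem~1]{KA}, which we call $D^{\KA}$, is obtained by putting $a_2$ in place of $b$ in~\eqref{eq:gamma}.

Finally, we call a configuration \emph{lopsided} if $M_2<M_1<N_1<M$ and
\begin{equation}\label{eq:lop}
N_1-M_1>\kappa\sigma_1+(M-\gamma_2)\sigma_2,\qquad\text{where }
\kappa=\begin{cases}N_2+M_2-\gamma_1&\text{if }M_1\le N_2,\\ 0&\text{if }M_1>N_2.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
If $M\le N_1$, then $\LDoF=M$. If $M>N_1$, then $\LDoF\le D$, with equality if and only if the configuration is not lopsided.
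\end{theorem}

\begin{corollary}\label{cor:KA}
Let $M>N_1$. Then $\LDoF=D^{\KA}$, unless
\begin{enumerate}
\item $M_1<N_1+N_2$ and $M>N_1+2N_2$, or
\item the configuration is lopsided.
\end{enumerate}
In each of these two cases, $\LDoF<D^{\KA}$.
\end{corollary}

\begin{remark}
For $M\le N_1$, Theorem~\ref{thm:main} agrees with~\cite{KA}, except that the formula there reads $0/0$ when $M=N_1=N_2$. The configuration $(M_1,M_2,N_1,N_2)=(5,5,3,3)$ is in the first family, with $\LDoF=D=39/10$ and $D^{\KA}=90/23$. The configuration $(3,2,4,3)$ is lopsided, since $\gamma_1=\gamma_2=M$ and $\kappa=0$. There $\LDoF<D^{\KA}=55/13$.
\end{remark}

The proofs use the following spaces.
\begin{itemize}
\item $\cY_i$ and $\cZ_i$ are the projections of $\cR_i$ and $\cR_{i'}$ onto $\cU_i$. Thus $\cZ_i$ is the interference caused by the symbols for Receiver~$i$.
\item $\cP_{ij}$ is the projection of $\cZ_i$ onto $\cU_{ij}$, that is, the contribution of Transmitter~$j$ to this interference.
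\item $\cE_{ij}=\cZ_i\cap\cU_{ij}$ is the part of this interference that Transmitter~$j$ can retransmit alone.
\item $\cW_i=\cY_i+\cE_{i1}+\cE_{i2}$.
\end{itemize}
We write $z_i$, $p_{ij}$, $e_{ij}$ and $w_i$ for the dimensions of $\cZ_i$, $\cP_{ij}$, $\cE_{ij}$ and $\cW_i$. By rank--nullity, $e_{ij}=z_i-p_{ij'}$.

\begin{lemma}[Rank-Ratio]\label{lem:ratio}
If $M>N_1$, then every linear strategy, decodable or not, satisfies $w_i\le\Gamma_iz_i$ a.s.
\end{lemma}

\section{Converse for Theorem~\ref{thm:main}}
\label{sec:conv}

No strategy exceeds $M$ DoF, because $\cU_1\oplus\cU_2$ must lie in the span of the $MT$ transmitted forms. If $M\le N_1$, sending $M$ new symbols to Receiver~1 in each slot attains this bound. From now on we assume that $M>N_1$.

Decodability gives $\cY_i=\cU_i$ and $\cR_i=\cU_i\oplus\cZ_{i'}$. With Lemma~\ref{lem:ratio}, this yields
\begin{equation}\label{eq:two}
m_i\le\Gamma_iz_i,\qquad m_i+z_{i'}\le N_iT,
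\end{equation}
and therefore
\begin{equation}\label{eq:weighted}
d_1+d_2/\Gamma_2\le N_1,\qquad d_2+d_1/\Gamma_1\le N_2 .
\end{equation}
Adding these with the positive weights $\Gamma_2(\Gamma_1-1)$ and $\Gamma_1(\Gamma_2-1)$ gives $d_1+d_2\le D$. Equality holds exactly when both bounds in~\eqref{eq:weighted} are tight. This happens at the single point $d_i=m_i/T$ given by
\begin{equation}\label{eq:vertex}
T=S_1+S_2+S_3,\qquad S_i=\sigma_iS_3,\qquad m_i=\gamma_iS_i=N_i(S_i+S_3)\qquad(i=1,2).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:ratio}}
\label{sec:ratio}

\begin{lemma}\label{lem:dich}
Fix a subspace $\cA$ and a vector $\vec x$ of linear forms with span $\cX$. Let $G$ be a random channel matrix with $K$ rows. Then a.s.\ adjoining the entries of $G\vec x$ to $\cA$ either raises the dimension by $K$ or produces all of $\cA+\cX$.
\end{lemma}
\begin{IEEEproof}
Some matrix $G$ raises the dimension by $\min\{K,\dim(\cA+\cX)-\dim\cA\}$, which is the most possible. The corresponding minor is thus a nonzero polynomial in $G$, and so it is a.s.\ nonzero.
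\end{IEEEproof}

Fix $i$, drop it from the notation, and set the symbols for the other receiver to zero. Let $\cX_j[t]$ be the span of the entries of $\vec x_j[t]$, and let $\cX[t]=\cX_1[t]\oplus\cX_2[t]$.

Call a slot \emph{full} if $\cZ$ gains $K$ dimensions in it, and \emph{$j$-full} if $\cP_j$ does. Let $\tau$ and $\tau_j$ be the numbers of such slots. Since $\cP_j$ is a projection of $\cZ$, a $j$-full slot is full. Hence
\begin{equation}\label{eq:tau}
\tau_j\le\tau\le z/K,\qquad \tau_j\le p_j/K .
\end{equation}
The precoders of a slot depend only on earlier channels, so Lemma~\ref{lem:dich} applies conditionally on the past. It gives the following two facts a.s., where $\cZ$ and $\cP_j$ are the final spaces.
\begin{itemize}
\item[(F1)] If slot $t$ is not full, then $\cX[t]\subseteq\cZ$, and hence $\cX_j[t]\subseteq\cE_j$ for both $j$. If it is full, then $\cX[t]$ has dimension at most $M-K$ modulo $\cZ$.
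\item[(F2)] If slot $t$ is not $j$-full, then $\cX_j[t]\subseteq\cP_j$. If it is $j$-full, then $\cX_j[t]$ has dimension at most $a_j$ modulo $\cP_j$.
\end{itemize}
Now $\cY$ is spanned by $N$ elements of each $\cX[t]$. So every subspace $\cA\supseteq\cE_1+\cE_2$ satisfies
\begin{equation}\label{eq:count}
w\le\dim\cA+\sum_t\min\bigl\{N,\ \dim\bigl((\cX[t]+\cA)/\cA\bigr)\bigr\}.
\end{equation}

\subsubsection*{Bound 1}
With $\cA=\cZ$, fact (F1) gives
\begin{equation}\label{eq:B1}
w\le z+\min\{N,M-K\}\,\tau\le\min\{M,N+K\}\,z/K .
\end{equation}

\subsubsection*{Bound 2}
With $\cA=\cE_1\oplus\cE_2$, fact (F1) gives
\begin{equation}\label{eq:B2}
w\le e_1+e_2+N\tau\le(2+N/K)\,z-p_1-p_2 .
\end{equation}
This is the rank-difference inequality of~\cite{KA}. Next take $\cA=\cP_1\oplus\cP_2$. By (F2), a slot contributes to~\eqref{eq:count} at most $a_j$ if it is $j$-full for just one $j$. It contributes at most $\min\{N,a_1+a_2\}\le a_1+b$ if it is $j$-full for both, and nothing if for neither. Comparing slot by slot, we get
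\begin{equation}\label{eq:B3}
w\le p_1+p_2+b(\tau_1+\tau_2)+(a_2-b)\tau+(a_1-a_2)\tau_1 .
\end{equation}
All coefficients are nonnegative, so~\eqref{eq:tau} gives
\begin{equation}\label{eq:B4}
Kw\le(K+b)(p_1+p_2)+(a_1-b)z .
\end{equation}
Adding $K+b$ times~\eqref{eq:B2} to~\eqref{eq:B4} eliminates $p_1+p_2$ and leaves $w\le\theta z/K$. Together with~\eqref{eq:B1}, this proves Lemma~\ref{lem:ratio}.\hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:KA} from Theorem~\ref{thm:main}}

If $M_1\ge N_1+N_2$, both versions of $\gamma_i$ equal $N_1+N_2$. If $M\le N_1+2N_2$, then $b=a_2$ for both $i$. In either case $D=D^{\KA}$.

Otherwise we are in the first family. Then $M>N_1+N_2$ and $a_1<N$, so $\gamma_i=\theta_i$ in both versions, and $\theta_i$ is strictly increasing in $b$. We have $b\le a_2$ for $i=2$ and $b<a_2$ for $i=1$. Passing from $a_2$ to $b$ therefore shrinks the polygon~\eqref{eq:weighted} and cuts off its unique maximizer, at which $d_1>0$. Hence $D<D^{\KA}$.\hfill$\blacksquare$

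\section{Transmission Strategy}
\label{sec:scheme}

We now attain the point~\eqref{eq:vertex} for every configuration that is not lopsided. For $i=1,2$, Phase~$i$ lasts $S_i$ slots and introduces the symbols for Receiver~$i$. Phase~3 lasts $S_3$ slots and serves both receivers. In this section $\cY_i$, $\cZ_i$, $\cE_{ij}$ and $\cW_i$ denote the spaces produced by Phase~$i$ alone. All proportions below are rational, so we may scale them until all numbers of slots are even integers. Repeating the resulting block covers all large~$T$.

If $M_1\ge N_1+N_2$, we keep $N_1+N_2$ antennas of Transmitter~1 and switch off Transmitter~2. This does not change $\gamma_1$ or $\gamma_2$. We may therefore assume that $a_1\le N$, with equality only if $M_2=0$.

\subsection{General Description}

\subsubsection*{\bf Phases 1 and 2}
Fix $i$ and drop it from the notation. Put
\[
k_j=\min\{M_j,K\},\qquad c=k_1+k_2-K,\qquad h=a_1+b=\min\{N,a_1+a_2\}.
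\]
The phase has $S=\xi+\eta_1+\eta_2$ slots of the following kinds.
\begin{itemize}
\item It begins with $\xi>0$ \emph{joint} slots. In each, Transmitter~1 sends $M_1$ new symbols and Transmitter~2 sends $k_2+b$ new symbols, one per antenna. Let $\vec\phi_j$ list the $c\xi$ contributions of Transmitter~$j$ to the first $c$ antennas of the other receiver in these slots. Transmitter~$j$ can compute $\vec\phi_j$ from delayed CSIT, and the other receiver knows $\vec\phi_1+\vec\phi_2$.
\item For $j=1,2$, there follow $\eta_j$ slots \emph{led by $j$}. In each, Transmitter~$j$ sends $M_j$ new symbols and Transmitter~$j'$ sends $B_t\vec\phi_{j'}$. The fixed matrices $B_t$ are disjoint blocks of rows of one Cauchy matrix $B$. We use only that every square submatrix of $B$ is invertible.
\end{itemize}
In a slot led by $j'$, Transmitter~$j$ adds nothing to $\cP_j$. So, for every value of the channels,
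\[
p_j\le\bar p_j:=k_j(\xi+\eta_j).
\]
We thus expect the space $\cW$ to be spanned by $NS+2KS-\bar p_1-\bar p_2$ equations. Compared with the number of new symbols, a joint slot supplies $\delta$ equations too few, and a slot led by $j$ supplies $\rho_j$ too many, where
\[
\delta=2c+h-N,\qquad \rho_j=N-a_j+2(K-k_j).
\]

\begin{lemma}\label{lem:phase}
If $\delta\le0$, let $\eta_1=\eta_2=0$. If $\delta>0$, let $\delta\xi=\rho_1\eta_1+\rho_2\eta_2$, and assume one of the following:
\begin{enumerate}
\item[(a)] $M_1\le K$;
\item[(b)] $\eta_2=0$ and $N\le M_1+K$;
\item[(c)] $M_1=M_2$ and $\eta_1=\eta_2$.
\end{enumerate}
Then the phase carries $m=\gamma S$ symbols, and a.s.
\[
\cW=\cU,\qquad \dim\cY=NS,\qquad z=KS,\qquad p_j=\bar p_j,\qquad \dim(\cY+\cE_j)=\min\{m,NS+e_j\}.
\]
\end{lemma}

\begin{IEEEproof}
Suppose first that $\delta\le0$. Then $b=a_2$, since otherwise $h=N$ and $\delta=2K$. So each slot carries $M$ new symbols, and we may treat one slot at a time. In one slot, a.s.\ $z=K$ and $p_j=k_j$, so that $N+e_1+e_2=M-\delta\ge M$. Apply Lemma~\ref{lem:dich} to the intended receiver, with $\cA$ equal to $0$, $\cE_j$ and $\cE_1+\cE_2$ in turn. This gives the claims on the spaces. Lemma~\ref{lem:ratio} then gives $MS=w\le\gamma S$, so $\gamma=M$.

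Now let $\delta>0$. We first construct one channel, with entries $0$ and $1$, on which $\cW=\cU$.

\emph{Joint slots.} The other receiver hears $k_j$ symbols of each Transmitter~$j$. Its first $c$ antennas each hear the sum of one symbol from each transmitter, and its remaining antennas each hear a single symbol. The single symbols lie in $\cE_1$ or $\cE_2$, and the $2c$ paired symbols are entries of $\vec\phi_1$ and $\vec\phi_2$. The intended receiver hears, one per antenna, the $h$ symbols not yet mentioned and $N-h=2c-\delta$ of the paired symbols. We divide the $\delta$ paired symbols that it misses evenly between the transmitters, alternating the rounding from slot to slot. Thus $\cW$ contains all symbols of the joint slots, except possibly $\delta\xi/2$ entries of each $\vec\phi_j$.

\emph{Slots led by $j$.} Let $\vec v$ be the new symbols, and put $\vec s=B_t\vec\phi_{j'}$, $\vec r=B_t\vec\phi_j$ and $n=K-k_j$. The entries of $\vec s+\vec r$ lie in $\cZ$. Choose nonnegative integers $\mu,\nu$ with
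\begin{equation}\label{eq:munu}
\mu+\nu=N-a_j,\qquad \nu\le k_j,\qquad n+\max\{\mu,\nu\}\le M_{j'}.
\end{equation}
The antennas of the two receivers hear the following forms:
\[
\begin{array}{ll}
\text{other receiver:}& s_1,\dots,s_n;\quad v_1+s_{n+1},\dots,v_\nu+s_{n+\nu};\quad v_{\nu+1},\dots,v_{k_j};\\[2pt]
\text{intended receiver:}& s_{n+1},\dots,s_{n+\mu};\quad v_1,\dots,v_\nu;\quad v_{k_j+1},\dots,v_{M_j}.
\end{array}
\]
Then $\cE_{j'}$ contains $s_1,\dots,s_n$. The space $\cE_j$ contains $r_1,\dots,r_n$, the forms $v_\ell-r_{n+\ell}$ for $\ell\le\nu$, and $v_{\nu+1},\dots,v_{k_j}$. Hence $\cW$ contains all of $\vec v$, together with $n+\mu$ entries of $\vec s$ and $n+\nu$ entries of $\vec r$. Note that $2n+\mu+\nu=\rho_j$.

If $N-a_j\le2k_j$, we take $\mu$ and $\nu$ as equal as possible, again alternating the rounding. This satisfies~\eqref{eq:munu}, because $\rho_j=2k_{j'}+h-a_j-\delta\le2M_{j'}$. This case covers (a), where $N<2c\le2k_j$. It also covers (b) with $M_1>K$. What remains is (c) with $M_j>K$ and $N>M_j+K$. There we take $\nu=K$ and $\mu=N-M_j$, which satisfies~\eqref{eq:munu} because $N<M$.

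In every case the equations are shared equally between $\vec\phi_1$ and $\vec\phi_2$; in the last case this is because $\eta_1=\eta_2$. So for each $j$, the space $\cW$ contains $(\rho_1\eta_1+\rho_2\eta_2)/2=\delta\xi/2$ distinct entries of $B\vec\phi_j$. These determine the missing entries of $\vec\phi_j$, since the square submatrices of $B$ are invertible. Thus $\cW=\cU$ on this channel. By inspection, also $p_j=\bar p_j$.

\emph{Random channels.} Let $\pi_j$ be the projection onto the symbols of Transmitter~$j$. In $\cU\times\cU$, consider the span of the pairs
\[
(y,0),\qquad(\pi_1\zeta,\pi_2\zeta),\qquad(\pi_2\zeta,\pi_1\zeta),
\]
where $y$ runs over the outputs of the intended receiver and $\zeta$ over those of the other receiver. Projection of this span onto the second factor has image $\cP_1\oplus\cP_2$ and kernel $\cW\times0$. Hence $w+p_1+p_2$ is the rank of a matrix whose entries are polynomials in the channels. This rank equals $m+\bar p_1+\bar p_2$ on our special channel, so it is a.s.\ at least that large. Since $w\le m$ and $p_j\le\bar p_j$, we get $\cW=\cU$ and $p_j=\bar p_j$ a.s. Consequently
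\[
m\le\dim\cY+e_1+e_2\le NS+2KS-\bar p_1-\bar p_2=m,
\]
where the last step is the equation $\delta\xi=\rho_1\eta_1+\rho_2\eta_2$. So $\dim\cY=NS$, $z=KS$ and $\cU=\cY\oplus\cE_1\oplus\cE_2$, and~\eqref{eq:B2} holds with equality.

Finally, $a_2\eta_2=a_1\eta_2$ in each of (a)--(c), so $m=p_1+p_2+b\xi+a_1S$. If $b>0$, then $k_1=k_2=K$ and $p_1+p_2-z=K\xi$. Hence~\eqref{eq:B4} also holds with equality, and $m=\theta S$. Lemma~\ref{lem:ratio} then gives $\theta=\gamma$.
\end{IEEEproof}

\begin{example*}
For $(M_1,M_2,N_1,N_2)=(5,5,3,3)$ we have $\delta=6$ and $\rho_j=1$. A joint slot carries $9$ symbols and is matched by six led slots with $5$ symbols each, so $\gamma=39/7$. The strategy of~\cite{KA} puts $10$ symbols in a joint slot. These reach the intended receiver only through its own $3$ outputs and the $3+3$ overheard contributions, so they cannot be decoded.
\end{example*}

\subsubsection*{\bf Phase 3}
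Choose $S_1$ and $S_2$ as in~\eqref{eq:vertex}, and put
\[
\cT_i=\cU_i\oplus\cZ_{i'},\qquad \cF_j=\cE_{1j}\oplus\cE_{2j}\subseteq\cT_1\cap\cT_2 .
\]
After Phase~2, Receiver~$i$ knows $\cR_i=\cY_i\oplus\cZ_{i'}$. By Lemma~\ref{lem:phase},
\begin{equation}\label{eq:state}
\cR_i\text{ has codimension }N_iS_3\text{ in }\cT_i,\qquad \cR_i+\cF_1+\cF_2=\cT_i .
\end{equation}
Let $g_{ij}$ be the dimension of $\cF_j$ modulo $\cR_i$. Then $g_{i1}+g_{i2}\ge N_iS_3$ by~\eqref{eq:state}, and $g_{ij}=\min\{N_iS_3,e_{ij}\}$ by Lemma~\ref{lem:phase}. In Phase~3, Transmitter~$j$ sends elements of $\cF_j$, which it knows from delayed CSIT.

\begin{lemma}\label{lem:three}
Suppose that~\eqref{eq:state} holds and that
\begin{equation}\label{eq:need}
g_{ij}\ge(N_i-M_{j'})S_3\qquad\text{for all }i,j.
\end{equation}
Then these elements can be chosen so that both receivers a.s.\ decode.
\end{lemma}
\begin{IEEEproof}
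Fix $i$. For every integer $\ell$ with $N_iS_3-g_{i2}\le\ell\le g_{i1}$, the space $\cT_i/\cR_i$ has a basis with $\ell$ elements from $\cF_1$ and the rest from $\cF_2$. By~\eqref{eq:need} and $N_i<M$, we can choose $\ell$ with $(N_i-M_2)S_3\le\ell\le M_1S_3$. Spread this basis evenly over the $S_3$ slots, so that each slot has $N_i$ elements, at most $M_j$ of them from $\cF_j$. A channel with entries $0$ and $1$ then delivers the whole basis to Receiver~$i$.

Express the transmitted elements in fixed bases of $\cF_1$ and $\cF_2$. We have shown that the determinant of the Phase~3 outputs of Receiver~$i$ in $\cT_i/\cR_i$ is a nonzero polynomial in these coefficients and the Phase~3 channels. So is the product of the two determinants. Both transmitters use the first integer coefficients, in a fixed enumeration, for which the product is a nonzero polynomial in the channels. Then a.s.\ each Receiver~$i$ learns $\cT_i\supseteq\cU_i$.
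\end{IEEEproof}

\subsection{Proof of Achievability of~\eqref{eq:D}}

It remains to choose $\eta_1$ and $\eta_2$ in each phase so that Lemma~\ref{lem:phase} applies and~\eqref{eq:need} holds.

\subsubsection{Case 1 ($M_1\ge N_1$)}
Take $\eta_2=0$ in both phases, as (b) allows. Then $p_{i1}=z_i$, so $g_{i2}=e_{i2}=0$ and $g_{i1}=N_iS_3$. Since $N_i\le M_1$, condition~\eqref{eq:need} holds.

\subsubsection{Case 2 ($M_1=M_2$)}
Take $\eta_1=\eta_2$ in both phases, as (c) allows. Then $g_{i1}=g_{i2}\ge N_iS_3/2$. Since $2M_1>N_i$, condition~\eqref{eq:need} holds.

\subsubsection{Case 3 ($M_2<M_1<N_1$, not lopsided)}
We will use that $p_{ij}=m_{ij}$ whenever $M_1\le N_{i'}$.

\emph{Phase 2.} Here (a) holds and $\gamma_2=\min\{M,N_1+N_2/2\}$. Take $\eta_1=0$. Then $m_{22}=M_2S_2$, and the number of antenna uses in which Transmitter~1 sends no new symbol is
\begin{equation}\label{eq:room}
M_1\eta_2=M_1S_2-m_{21}=(M-\gamma_2)S_2 .
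\end{equation}
Write $L=M_{j'}$, so that $e_{2j}\ge(N_1-L)S_2$. Condition~\eqref{eq:need} for $i=2$ is trivial if $L\ge N_2$. If $L<N_2$, it follows from $S_3=(\gamma_2-N_2)S_2/N_2$ and
\[
(N_2-L)(\gamma_2-N_2)\le(N_2-L)(N_1-N_2+L)\le N_2(N_1-L).
\]

\emph{Phase 1 when $M_1>N_2$.} Since $M<2N_1$, we have $M-\gamma_2\le\gamma_2-N_2$. The failure of~\eqref{eq:lop} therefore gives $N_1-M_1\le N_2$, and (b) allows $\eta_2=0$. As in Case~1, $g_{11}=N_1S_3$ and $e_{12}=0=\kappa S_1$.

\emph{Phase 1 when $M_1\le N_2$.} Here (a) holds. The choices $\eta_1=0$ and $\eta_2=0$ give $m_{11}=(\gamma_1-M_2)S_1$ and $m_{11}=M_1S_1$, respectively. Mix them so that $m_{11}=\max\{\gamma_1/2,\gamma_1-M_2\}S_1$. Since $e_{1j}=N_2S_1-m_{1j'}$, we get $e_{11}\ge e_{12}$, and either $e_{12}=e_{11}$ or $e_{12}=\kappa S_1$. In particular $g_{11}\ge N_1S_3/2$, which satisfies~\eqref{eq:need} if $2M_2\ge N_1$. If $2M_2<N_1$, then $e_{11}\ge(N_2-M_2)S_1\ge(M-N_1)S_1\ge N_1S_3$, which also suffices.

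\emph{The condition on $g_{12}$.} Let $q=(N_1-M_1)S_3-g_{12}$. If $q\le0$, we are done. If $q>0$, then $g_{12}<N_1S_3/2$, so $e_{12}\ne e_{11}$ and $g_{12}=e_{12}=\kappa S_1$. The failure of~\eqref{eq:lop} now says that $q$ is at most the number in~\eqref{eq:room}.

Choose $\alpha_1,\dots,\alpha_q\in\cE_{11}$ that are independent modulo $\cY_1+\cE_{12}$. This is possible because $\cW_1=\cU_1$. Transmitter~1 adds these forms to its signal in $q$ of the antenna uses counted in~\eqref{eq:room}. Receiver~2 knows them from Phase~1, so $\cR_2$ does not change. The space $\cR_1+\cF_1$ does not change either. Nor does the dimension of $\cR_1$, because the Phase~2 outputs of Receiver~1 have independent projections onto $\cU_2$. Thus~\eqref{eq:state} still holds, and only $g_{12}$ can change.

Each $\alpha_\ell$ is a linear combination of the Phase~2 inputs of Transmitter~1, because it was added to a combination of that transmitter's joint-slot inputs. Since $M_1<N_1$, the channel from Transmitter~1 to Receiver~1 is a.s.\ left invertible. So $\cR_1$ contains $\alpha_\ell+f$ for some $f\in\cU_{22}$. Projecting onto $\cU_2$ shows that $f\in\cZ_2$, so $f\in\cE_{22}$ and $\alpha_\ell\in\cR_1+\cF_2$. Hence $\cR_1+\cF_2$ contains all the $\alpha_\ell$, and with them $\cZ_2$. It also contains $\cY_1+\cE_{12}$. So $g_{12}$ has grown by $q$, and~\eqref{eq:need} holds.\hfill$\blacksquare$

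\subsection{Symmetric Antenna Configurations}

A configuration with $M_1=M_2$ is never lopsided. Neither is one with $N_1=N_2$: if also $M_1<N_1$, then $\kappa\ge N_1-M_1$ and $\sigma_1>1$. Theorem~\ref{thm:main} therefore gives the exact linear sum DoF for all of these. For $M_1=M_2=L$ and $N_1=N_2=N$, the formula of~\cite{KA} is correct except when $3N/2<L<2N$. In that range
\[
\LDoF=\frac{6N-L}{5N-L}\,N<\frac{6L}{4L+N}\,N=D^{\KA}.
\]

\section{Loss of Linear Sum DoF due to Unequal Transmitters}
\label{sec:loss}

We complete the proof of Theorem~\ref{thm:main} by showing that a lopsided configuration does not attain $D$. Suppose that it does. Then there are decodable strategies with $T\to\infty$ that satisfy~\eqref{eq:vertex} up to $o(T)$, where $S_1,S_2,S_3$ are now fixed positive fractions of $T$. For each strategy, fix a channel realization on which the almost sure statements of Section~\ref{sec:conv} hold. We suppress terms of order $o(T)$.

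By~\eqref{eq:two}, $z_i=N_{i'}S_i$, so Lemma~\ref{lem:ratio} is tight for both $i$. Since $M_1<N_1+N_2$, we have $\theta_i<N_1+N_2$, and $\gamma_i$ equals $M$ or $\theta_i$. The proof of either bound used $\tau\le z/K$ with a positive weight. Hence $\tau=S_i$ for the symbols of Receiver~$i$.

By (F1), $\cU_i$ is spanned by $\cZ_i$ and the inputs of the full slots. Modulo those inputs, $\cZ_i$ has dimension at most $z-K\tau=0$. So $m_{i2}\le M_2S_i$, and (F2) with~\eqref{eq:tau} gives
\begin{equation}\label{eq:p}
(\gamma_i-M_2)S_i\le m_{i1}\le p_{i1}+a_1\tau_1\le(1+a_1/K)\,p_{i1}.
\end{equation}
For $i=2$ we have $a_1=0$, so $p_{21}\ge(\gamma_2-M_2)S_2$. For $i=1$ we claim that $e_{12}=N_2S_1-p_{11}\le\kappa S_1$.
\begin{itemize}
\item If $M_1\le N_2$, then $a_1=0$, and the claim is~\eqref{eq:p}.
\item If $M_1>N_2$ and $\gamma_1=M$, then~\eqref{eq:p} gives $p_{11}\ge N_2S_1$.
\item If $M_1>N_2$ and $\gamma_1=\theta_1$, then the step from~\eqref{eq:B3} to~\eqref{eq:B4} used $\tau_1\le\tau$ with weight $a_1-a_2>0$. So $\tau_1=S_1$, and again $p_{11}\ge N_2S_1$.
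\end{itemize}

Now set $\vec u_{22}=0$. The outputs of Receiver~1 then span $\cU_1\oplus\cP_{21}$, and we count them modulo $\cE_{12}$. Each of the $S_1$ slots that are full for $i=1$ contributes at most $N_1$. In every other slot, the input of Transmitter~2 lies in $\cE_{12}$ by (F1), so the slot contributes at most $M_1$. Therefore
\[
m_1+p_{21}\le e_{12}+N_1S_1+M_1(S_2+S_3).
\]
Substituting $m_1=N_1(S_1+S_3)$ and the bounds on $p_{21}$ and $e_{12}$ gives
\[
(N_1-M_1)S_3\le\kappa S_1+(M-\gamma_2)S_2 .
\]
Dividing by $S_3$ contradicts~\eqref{eq:lop}.\hfill$\blacksquare$

\section{Summary}
\label{sec:end}

We determined exactly when the linear sum DoF formula of~\cite{KA} holds, and gave a short proof of it in all those cases. The converse needs only the count~\eqref{eq:count}, and decodability needs only channels with entries $0$ and $1$. Replacing $a_2$ by $b$ makes the formula exact for every configuration that is not lopsided. For lopsided configurations the linear sum DoF is strictly below both formulas, and we leave its value open.

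\end{document}
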